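# Integrability of Cone Potential Systems without Decay Conditions, and the Threshold for Asymptotic Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite-sum potential $\sum f_\alpha(q\cdot v_\alpha)$, with the $f_\alpha$ decreasing from $+\infty$ to $0$ with negative derivative and the $v_\alpha$ in a proper cone, gives a completely integrable system. A global canonical diffeomorphism, analytic if the potential is, reduces it to $\dot P=0$, $\dot Q=P$. No condition on decay rates, convexity or angles is needed. This removes all three alternative hypotheses of the theorem of Gorni and Zampieri, and it covers their counterexample.

We then determine when the asymptotic velocities can serve as the integrals. For a wide class of $f_\alpha$ the only obstruction is an explicit relation between two terms of the sum. For inverse powers its analytic part reads $1/r_\beta\ge 1+2/r_\alpha$.

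For square integrable $f_\alpha$ with eventually monotone second derivative, the obstruction affects only a null set of motions. For inverse powers with $r_\beta\le 1/2$ it can affect an open set.

## 1. Introduction

We call a Hamiltonian system with $n$ degrees of freedom *$C^m$-completely integrable* if it has $n$ first integrals of class $C^m$, the Hamiltonian among them, that are in involution, are independent at **every** point, and have complete flows. The systems considered here are

$$\dot p=-\nabla V(q),\qquad \dot q=p,\qquad H=\tfrac12|p|^2+V(q). \tag{1.1}$$

A *cone potential* is one whose forces lie in a closed convex cone that is *proper*, that is, contains no line. The main examples are the finite sums

$$V(q)=\sum_{\alpha=1}^N f_\alpha(q\cdot v_\alpha), \tag{1.2}$$

where each $f_\alpha$ decreases from $+\infty$ to $0$ and the $v_\alpha$ generate a proper cone $\mathcal C$. Every motion then has an asymptotic velocity $p_\infty$, which lies in the dual cone $\mathcal D=\{w: w\cdot v_\alpha\ge0\ \forall\alpha\}$. The motion is *asymptotically regular*, or briefly *regular*, if $p_\infty$ is interior to $\mathcal D$.

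Gorni and Zampieri [GZ3, Theorem 8.2] proved complete integrability for (1.2), using the components of $p_\infty$ as integrals. They assume that the derivatives of the $f_\alpha$ eventually alternate in sign and are monotone, and that one of the following holds:

- i) $v_\alpha\cdot v_\beta\ge0$ for all $\alpha,\beta$;
- ii) the $f_\alpha$ are multiples of one function $f$, with $x|f'(x)|$ eventually decreasing;
- iii) all the $f_\alpha$ are integrable at $+\infty$.

They obtain the normal form $\dot P=0$, $\dot Q=P$ when the $f_\alpha$ are integrable. They also exhibit a potential with an irregular motion, for which their method gives integrability only on part of the phase space.

$$*\qquad*\qquad*$$

In Sections 2 and 3 we take the integrals from a different place. For a suitable direction $e$, the component $p\cdot e$ vanishes exactly once on each motion. The remaining components of $p$ at that instant, together with $H$, are the integrals, and the conjugate variables are explicit. No limit $t\to\infty$ is involved, so no decay estimate is needed. Like $p_\infty$, these integrals are defined through the flow and not by closed formulas. The construction also applies to all convex cone potentials without equilibria.

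In Section 4 we apply this to (1.2), and we introduce the relation that governs regularity. We say that $f_\beta$ *binds* $f_\alpha$ if, for some $K$ and all large $s$,

$$f_\alpha\Big(K+K\int_1^s f_\beta\Big)\le K f_\beta(s)^2 . \tag{1.3}$$

A *binding pair* satisfies (1.3) together with two simple conditions involving the vectors. In Section 5 we show that every irregular motion comes from a binding pair. In Section 6 we prove the converse. In Section 7 we show that irregular motions have measure zero when the binding functions are square integrable.

$$*\qquad*\qquad*$$

The conclusions are collected in Section 8. Here are some instances.

a) Take $n$ particles on the line, with arbitrary masses and arbitrary repulsive pair potentials as above, possibly different for each pair. The system is completely integrable and has the normal form.

b) The normal form holds for inverse powers with exponents $r\le1$ and for inverse powers of logarithms. These cases are left without one in [GZ3].

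c) For $V=\sum c_\alpha(q\cdot v_\alpha)^{-r_\alpha}$, all motions are regular whenever $1/r_{\min}<1+2/r_{\max}$. This includes every mixture of exponents $\geq1$, and every mixture of exponents in $[\frac12,2[$.

d) For the chain $V=(q_2-q_1)^{-r}+(q_3-q_2)^{-s}$ with $r\le s$, there are exactly three regimes:

| exponents | irregular initial data |
|---|---|
| $1/r<1+2/s$ | none |
| $1/r\ge1+2/s$, $r>1/2$ | a nonempty null set |
| $1/r\ge1+2/s$, $r\le1/2$ | a set with nonempty interior |

In the last regime the asymptotic velocities are not independent even generically. The system is nevertheless analytically integrable.

$$*\qquad*\qquad*$$

Cone potentials, and the conjecture that they are integrable, are due to Gutkin [Gu1]. The smoothness theory for $p_\infty$ on which [GZ3] rests is in [GZ1] and [GZ2]. Criteria of the types ii) and iii) appear also in [Gu2] and [Hu], and Hubacher [Hu] gives another irregular example. Moauro, Negrini and Oliva [MNO] proved analytic integrability for exponential potentials and for classes of inverse powers. Fusco and Oliva [FO] treated repelling particles in higher dimension.

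Féjoz, Knauf and Montgomery [FKM], in the line of Herbst [He], treat pair potentials with any power decay. They show that the asymptotic velocities are smooth commuting integrals on the set where the particles have distinct asymptotic velocities. On that set they construct a conjugacy to free motion in the short range case, and to a Dollard dynamics in the long range case. All these integrability results concern regular motions only.

Several of our tools have precedents. Time–energy coordinates attached to a section are classical. Mironov and Yin [MY] obtain integrals for geodesics on cones by evaluating at the point closest to the vertex, on an open dense set. What matters here is that our section is global and has a free system as its exact symplectic model. Our Section 5 follows the index splitting of [GZ3, Sections 6 and 7], and adds an estimate of the internal energy of a cluster, of a kind familiar in $N$-body scattering [DG, Chapter 5].

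The mechanism of Section 6 is a particle pressed against a wall by a slowly fading force. It is the classical counterpart of the scattering channels found by Yafaev [Y1, Y2] for three quantum particles with an exponent below $1/2$. I have not found the unconditional normal form, the criterion (1.3) or the classification in d) in the literature.

## 2. Preliminaries

Throughout, $m\in\{1,2,\dots,\infty,\omega\}$, where $C^\omega$ means real analytic, and $m+1=m$ in the last two cases. The flow of (1.1) is denoted by $\Phi^t$.

**Hypotheses 2.1.** *The function $V$ is $C^{m+1}$ on an open set $\Omega\subset\mathbb R^n$, and there is a unit vector $e$ such that:*

- R$_0$. *Each set $\{V\le E\}$ is closed in $\mathbb R^n$.*
- R$_1$. *For each $q\in\mathbb R^n$ we have $q+se\in\Omega$ for large $s$, and $V(q+se)\to0$ as $s\to+\infty$.*
- R$_2$. *For all $E,c\in\mathbb R$, the function $-\nabla V\cdot e$ has a positive lower bound on $\{V\le E,\ q\cdot e\le c\}$.*

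**Lemma 2.2.** *Assume Hypotheses 2.1. Each line parallel to $e$ meets $\Omega$ in an interval, which $V$ maps diffeomorphically onto $]0,+\infty[$. Each motion is defined for all times, and along it $p\cdot e$ has positive derivative and exactly one zero.*

**Proof.** By R$_2$, $\nabla V\cdot e<0$ on $\Omega$. Consider a component of $\{s:q+se\in\Omega\}$. Since $V$ decreases along it, R$_0$ excludes a finite right endpoint. Hence there is only one component, and $V\to0$ at its right end. At the left end $V\to+\infty$: this follows from R$_0$ if that end is finite, and from R$_2$ if it is not.

In particular $V>0$. Conservation of energy then bounds $p$, and R$_0$ gives global existence. We have $\dot p\cdot e=-\nabla V\cdot e>0$. Suppose $p\cdot e\le0$ for all $t\ge0$. Then the motion stays in $\{V\le H,\ q\cdot e\le q(0)\cdot e\}$, so $p\cdot e\to+\infty$ by R$_2$, a contradiction. By time reversal, $p\cdot e\ge0$ cannot hold for all $t\le0$ either. ∎

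We shall also use the following fact [GZ3, Lemma 4.4].

**Lemma 2.3.** *If finitely many nonzero vectors $v_\alpha$ generate a proper cone, there is a vector $w=\sum\mu_\alpha v_\alpha$, with all $\mu_\alpha>0$, such that $w\cdot v_\alpha>0$ for all $\alpha$.*

## 3. Integrability on the Whole Phase Space

Choose orthonormal coordinates with $e$ as the first axis, and write $q=(q_1,\hat q)$ and $p=(p_1,\hat p)$. Under Hypotheses 2.1, each point of the phase space is uniquely of the form $\Phi^\tau(p^*,q^*)$ with $p_1^*=0$. Define

$$P=\big(\sqrt{2V(q^*)},\ \hat p^*\big),\qquad Q=(0,\hat q^*)+\tau P. \tag{3.1}$$

**Proposition 3.1.** *Assume Hypotheses 2.1. Then $(p,q)\mapsto(P,Q)$ is a canonical $C^m$ diffeomorphism from $\mathbb R^n\times\Omega$ onto $\{P_1>0\}\times\mathbb R^n$, and $H=\frac12|P|^2$. Hence (1.1) becomes $\dot P=0$, $\dot Q=P$, and it is $C^m$-completely integrable, with integrals $H,P_2,\dots,P_n$.*

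**Proof.** Let $\Sigma=\{p_1=0\}$, and put $\Psi(\tau,\sigma)=\Phi^\tau(\sigma)$ for $(\tau,\sigma)\in\mathbb R\times\Sigma$. This map is $C^m$. By Lemma 2.2 it is bijective, and the vector field is transversal to $\Sigma$. So $\Psi$ is a $C^m$ diffeomorphism onto the phase space.

Put $\rho=\sqrt{2V(q^*)}$. Again by Lemma 2.2, $(\rho,\hat p^*,\hat q^*)$ is a global chart from $\Sigma$ onto $]0,+\infty[\,\times\mathbb R^{n-1}\times\mathbb R^{n-1}$. In this chart

$$H\circ\Psi=\tfrac12\big(\rho^2+|\hat p^*|^2\big)=\tfrac12|P|^2 .$$

The map $(\tau,\rho,\hat p^*,\hat q^*)\mapsto(P,Q)$ is an analytic diffeomorphism onto $\{P_1>0\}\times\mathbb R^n$. Its inverse is given by $(\rho,\hat p^*)=P$, $\tau=Q_1/P_1$ and $\hat q^*=\hat Q-\tau\hat P$.

It remains to compare the symplectic forms. The flow preserves $dp\wedge dq$. The restriction of this form to $\Sigma$ is $d\hat p^*\wedge d\hat q^*$, and its contraction with the vector field is $-dH$. Therefore

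$$\Psi^*(dp\wedge dq)=d\hat p^*\wedge d\hat q^*+dH\wedge d\tau .$$

On the other hand, (3.1) and $\sum dP_j\wedge dP_j=0$ give

$$dP\wedge dQ=d\hat p^*\wedge d\hat q^*+\Big(\sum_jP_j\,dP_j\Big)\wedge d\tau ,$$

which is the same form.

The functions $H,P_2,\dots,P_n$ depend only on $P$, so they are in involution. They are independent because $P_1>0$. Their flows are translations in $Q$, hence complete. ∎

The components of $\hat q^*$ are $n-1$ further global integrals, so the system is also maximally superintegrable.

The construction is not tied to finite sums.

**Proposition 3.2.** *Let $V\in C^{m+1}(\Omega)$ be a cone potential without critical points, satisfying R$_0$ and $\inf V=0$. Let $\mathcal C$ be the closed convex cone generated by the forces, and $\mathcal D$ its dual. Suppose that $\Omega$ and $V$ are convex, or that each set $\{V\le E\}$ lies in a translate of $\mathcal D$. Then Hypotheses 2.1 hold.*

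**Proof.** Let $\Gamma$ be a compact convex base of $\mathcal C$. The point of $\Gamma$ nearest to the origin has positive scalar product with all of $\Gamma$, and so do nearby points of the relative interior of $\Gamma$. Hence there is a unit vector $e$ that is interior to $\mathcal D$ and relatively interior to $\mathcal C$. Put $Z=\mathcal C^\perp$. Then $w\cdot e>0$ for $w\in\mathcal D\setminus Z$, and $-\nabla V\cdot e>0$ on $\Omega$.

The potential does not increase in the directions of $\mathcal D$, so $\Omega+\mathcal D\subset\Omega$ by R$_0$. In particular $\Omega$ and $V$ are invariant under translation by $Z$. For any $q\in\mathbb R^n$ and $q'\in\Omega$, we have $q+se\in q'+\mathcal D$ for large $s$. Thus $V(q+se)\le V(q')$ for large $s$, which proves R$_1$.

For R$_2$ it suffices to show that the closed set $\{q\in Z^\perp:V\le E,\ q\cdot e\le c\}$ is bounded. Otherwise it contains points $q_k$ with $|q_k|\to\infty$ and $q_k/|q_k|\to w$, where $w\in Z^\perp$ and $w\cdot e\le0$. We claim that $w\in\mathcal D$. Under the second assumption this is clear. Under the first, divide the inequality $E\ge V(q)+\nabla V(q)\cdot(q_k-q)$ by $|q_k|$ and let $k\to\infty$. So $w\in\mathcal D\setminus Z$, contradicting $w\cdot e\le0$. ∎

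**Note.** Hypotheses 2.1 persist when one adds a $C^{m+1}$ function $U$ with compact support in $\Omega$, provided that $\nabla(V+U)\cdot e<0$. The perturbation need not be small.

## 4. Finite-sum Potentials

**Hypotheses 4.1.** *The potential is (1.2). The $v_\alpha$ are nonzero and generate a proper cone $\mathcal C$. Each $f_\alpha$ is $C^{m+1}$ on $\mathbb R$ or on $]0,+\infty[$, with $f_\alpha'<0$, $\sup f_\alpha=+\infty$ and $\inf f_\alpha=0$.*

The domain $\Omega$ is the set where all terms are defined. We write $x_\alpha=q\cdot v_\alpha$ and $\phi_\alpha=|f_\alpha'(x_\alpha)|$, so that

$$\dot p=\sum_\alpha\phi_\alpha v_\alpha. \tag{4.1}$$

**Proposition 4.2.** *Hypotheses 4.1 imply Hypotheses 2.1.*

**Proof.** Let $e=\sum\mu_\alpha v_\alpha$ be the vector of Lemma 2.3, normalized. Since $e\cdot v_\alpha>0$ for all $\alpha$, R$_1$ holds. On $\{V\le E\}$ we have $x_\alpha\ge f_\alpha^{-1}(E)$, which gives R$_0$. If also $q\cdot e=\sum\mu_\alpha x_\alpha\le c$, then each $x_\alpha$ lies in a compact subinterval of the domain of $f_\alpha$. Hence $\sum\phi_\alpha\,v_\alpha\cdot e$ has a positive lower bound, which is R$_2$. ∎

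This settles integrability. From here on we study the asymptotic velocity.

**Lemma 4.3.** *Along every motion the $\phi_\alpha$ are integrable on $[0,+\infty[$, the limit $p_\infty$ exists, and all $x_\alpha\to+\infty$. In particular $p_\infty\in\mathcal D$.*

**Proof.** Take the scalar product of (4.1) with $e$. Since $p$ is bounded, the $\phi_\alpha$ are integrable, and so $p$ converges. Then $V(q(t))$ converges too. Suppose its limit is positive. Then there is $\kappa>0$ such that, at each large time, some $x_\alpha$ lies in $[f_\alpha^{-1}(H),f_\alpha^{-1}(\kappa)]$. This bounds $\sum\phi_\alpha$ away from zero, a contradiction. So $V(q(t))\to0$, and all $x_\alpha\to+\infty$. ∎

**Definition 4.4.** Let $f$ and $g$ be positive continuous functions on $[1,+\infty[$ that decrease to $0$, and put $G(s)=1+\int_1^sg$. We say that $g$ *binds* $f$ if there is $K\ge1$ such that

$$f\big(KG(s)\big)\le Kg(s)^2\qquad\text{for all large }s. \tag{4.2}$$

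**Lemma 4.5.** *Suppose that $g$ binds $f$. Then $g$ is not integrable, and $f=O(g^2)$. Moreover, if $g=O(\tilde g)$ and $c,\lambda>0$, then $\tilde g$ binds $x\mapsto cf(\lambda x)$.*

**Proof.** The right side of (4.2) tends to $0$, so $G$ is unbounded. Since $G(s)=o(s)$, we have $f(s)\le f(KG(s))$ for large $s$. For the last claim, note that $G=O(\tilde G)$ and enlarge $K$. ∎

For an exact criterion we need the tails to be comparable.

**Hypotheses 4.6.** *No two of the $v_\alpha$ are parallel. Whenever $f_\beta$ is not integrable at $+\infty$, we have $f_\beta(x)=O(f_\beta(2x))$, and each ratio $f_\gamma/f_\beta$ has a limit in $[0,+\infty]$.*

Parallel terms can always be merged into one. The second condition holds for any mixture of inverse powers, inverse powers of logarithms, and exponentials. It implies that $f_\beta(\lambda x)$ and $f_\beta(x)$ have the same order for each $\lambda>0$.

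**Definition 4.7.** The pair $(\alpha,\beta)$ is a *binding pair* if:

- B$_1$. $v_\alpha$ spans an edge (extreme ray) of $\mathcal C$, and $v_\alpha\cdot v_\beta<0$;
- B$_2$. $f_\gamma=O(f_\beta)$ for every $\gamma$ with $v_\gamma\cdot v_\alpha\ne0$;
- B$_3$. $f_\beta$ binds $f_\alpha$.

Multiplying the $f_\gamma$ by positive constants, which we call *couplings*, does not change the binding pairs.

## 5. The Case of No Binding Pairs

To an irregular motion, with $u=p_\infty$, we attach the following objects:

$$I=\{\alpha:u\cdot v_\alpha=0\}\neq\emptyset,\qquad W=\operatorname{span}\{v_\alpha:\alpha\in I\},\qquad y=\Pi q,$$

where $\Pi$ is the orthogonal projection onto $W$, and

$$J=\{\beta\notin I:\Pi v_\beta\ne0\},\qquad g=\sum_{\beta\in J}f_\beta,\qquad G(s)=1+\int_1^sg . \tag{5.1}$$

**Proposition 5.1.** *Assume Hypotheses 4.1.*

1. *If $f_1+\dots+f_N$ binds none of the $f_\alpha$, then every motion is regular.*
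2. *If Hypotheses 4.6 also hold, then for each irregular motion there is a binding pair $(\alpha,\beta)$ with $g=O(f_\beta)$.*

By Lemma 4.5, part 1 contains the regularity statements for both cases ii) and iii) of the Introduction. Case i) is the case in which no scalar product is negative, so that B$_1$ cannot occur.

**Lemma 5.2.** *For an irregular motion, $J\ne\emptyset$ and $g$ binds $f_\alpha$ for every $\alpha\in I$. If $0<c<\min_{\beta\notin I}u\cdot v_\beta$, there is $A$ such that, for large $t$,*

$$|\dot y(t)|\le Ag(ct),\qquad|y(t)|\le AG(ct). \tag{5.2}$$

**Proof.** For $\alpha\in I$ we have $x_\alpha=y\cdot v_\alpha$. Consider

$$\mathcal E=\tfrac12|\dot y|^2+\sum_{\alpha\in I}f_\alpha(y\cdot v_\alpha)>0 .$$

By (4.1), $\dot{\mathcal E}=\dot y\cdot F$, where $F=\sum_{\beta\in J}\phi_\beta\Pi v_\beta$. Hence $\big|\frac d{dt}\sqrt{2\mathcal E}\big|\le|F|$. Since $\dot y\to\Pi u=0$, Lemma 4.3 gives $\mathcal E\to0$. Therefore

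$$0<\sqrt{2\mathcal E(t)}\le\int_t^{\infty}|F|\,ds ,$$

and in particular $J\neq\emptyset$.

For $\beta\notin I$ we have $\dot x_\beta\to u\cdot v_\beta>0$. Taking $x_\beta$ as the variable of integration, we get

$$\int_t^\infty\phi_\beta\,ds=(1+o(1))\,\frac{f_\beta(x_\beta(t))}{u\cdot v_\beta}. \tag{5.3}$$

Since $x_\beta(t)\ge ct$ for large $t$, it follows that $\sqrt{2\mathcal E(t)}=O(g(ct))$. This gives the first bound in (5.2), and the second follows by integration. Finally, for $\alpha\in I$,

$$f_\alpha\big(A|v_\alpha|G(ct)\big)\le f_\alpha(x_\alpha(t))\le\mathcal E(t)=O\big(g(ct)^2\big),$$

which is (4.2) with $s=ct$. ∎

**Proof of Proposition 5.1.** Part 1 follows from Lemmas 5.2 and 4.5.

For part 2, note that $g$ is not integrable. Let $J_*$ be the set of $\beta\in J$ with $g=O(f_\beta)$. By Hypotheses 4.6, $J_*$ is nonempty, and $f_\gamma=o(f_\beta)$ for $\gamma\in J\setminus J_*$ and $\beta\in J_*$. By Lemmas 5.2 and 4.5, each $f_\beta$ with $\beta\in J_*$ binds each $f_\alpha$ with $\alpha\in I$. In particular $f_\alpha=o(f_\beta)$ for these indices.

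We claim that $v_\alpha\cdot v_\beta<0$ for some $\alpha\in I$ and $\beta\in J_*$. Suppose not. Let $w=\sum_{\alpha\in I}\mu_\alpha v_\alpha$ be given by Lemma 2.3 for the indices in $I$. For $\beta\in J_*$, the numbers $v_\alpha\cdot v_\beta$ with $\alpha\in I$ are nonnegative and not all zero, so $w\cdot v_\beta>0$. Since $u\cdot w=0$ and $v_\alpha\cdot w>0$ on $I$, equation (4.1) gives

$$p(t)\cdot w\le-\sum_{\gamma\in J}(v_\gamma\cdot w)\int_t^\infty\phi_\gamma\,ds .$$

By (5.3) and Hypotheses 4.6, the terms with $\gamma\notin J_*$ are negligible compared with the others. So $p\cdot w<0$ for large $t$. But $q\cdot w=\sum\mu_\alpha x_\alpha\to+\infty$ by Lemma 4.3. This proves the claim.

Now write $v_\alpha$ as a positive combination of generators that span edges of $\mathcal C$. Since $u\in\mathcal D$ and $u\cdot v_\alpha=0$, their indices all lie in $I$. One of them has negative scalar product with $v_\beta$, and we rename it $v_\alpha$. Then B$_1$ and B$_3$ hold. If $v_\gamma\cdot v_\alpha\ne0$, then $\gamma\in I\cup J$, so B$_2$ holds too. ∎

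## 6. Existence of Irregular Motions

Assume Hypotheses 4.1 and 4.6, and let $(\alpha,\beta)$ be a binding pair. After rescaling the argument of $f_\alpha$ we may take $|v_\alpha|=1$. For $\gamma\ne\alpha$ put $b_\gamma=-v_\gamma\cdot v_\alpha$, so that $b_\beta>0$. In this section $y=x_\alpha$. It satisfies

$$\ddot y=\phi_\alpha-\sum_{\gamma\ne\alpha}b_\gamma\phi_\gamma. \tag{6.1}$$

Since $v_\alpha$ spans an edge of a polyhedral cone, there are vectors $u$ with

$$u\cdot v_\alpha=0,\qquad a_\gamma:=u\cdot v_\gamma>0\quad(\gamma\ne\alpha),\qquad a_\beta=\tfrac12 .$$

We call the pair *active* if such a $u$ can be chosen so that, for all large $s$,

$$b_\beta f_\beta(s)\ge\sum_{\gamma:\,b_\gamma<0}\frac{4|b_\gamma|}{a_\gamma}\,f_\gamma(a_\gamma s/2). \tag{6.2}$$

**Lemma 6.1.** *A binding pair is active in each of the following cases:*

1. *the vectors $v_\gamma$ are linearly independent;*
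2. *$f_\gamma=o(f_\beta)$ whenever $b_\gamma<0$;*
3. *$f_\beta$ has been multiplied by a sufficiently large coupling.*

**Proof.** In case 1 we may take the $a_\gamma$ with $\gamma\ne\alpha,\beta$ as large as we like, and (6.2) follows from B$_2$. In cases 2 and 3, fix any $u$, and use B$_2$ together with $f_\beta(a_\gamma s/2)=O(f_\beta(s))$. ∎

**Proposition 6.2.** *Let the pair be active, with $u$ as in (6.2). For every sufficiently small $\varepsilon>0$ there is a motion with $p_\infty=\varepsilon u\in\partial\mathcal D$.*

**Proof.** Let $K$ and $G$ be as in (4.2), with $g=f_\beta$ and $f=f_\alpha$. Fix $\varepsilon$ with $\varepsilon\le1/K$ and $b_\beta/(2\varepsilon)\ge2K+1$. Define

$$\delta(t)=2Kf_\beta(\varepsilon t)+\sum_{\gamma\ne\alpha}\frac{2|v_\gamma|}{\varepsilon a_\gamma}f_\gamma(\varepsilon a_\gamma t/2),$$

which decreases to $0$. Choose $T$ so large that (4.2) and (6.2) hold for $s\ge\varepsilon T$, and that for all $\gamma\neq\alpha$

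$$|v_\gamma|\,\delta(T)\le\varepsilon a_\gamma/2,\qquad K|b_\gamma|\,G(\varepsilon T)\le\varepsilon a_\gamma T/2 .$$

Let $X$ be the set of continuous $p:[T,+\infty[\,\to\mathbb R^n$ such that

$$|p(t)-\varepsilon u|\le\delta(t),\qquad p(t)\cdot v_\alpha\ge f_\beta(\varepsilon t).$$

This set is convex and closed in the supremum norm. It contains $\varepsilon u+f_\beta(\varepsilon t)v_\alpha$. For $p\in X$ define

$$q(t)=\varepsilon Tu+KG(\varepsilon T)v_\alpha+\int_T^tp\,ds,\qquad(\mathcal Tp)(t)=\varepsilon u-\sum_\gamma v_\gamma\int_t^\infty\phi_\gamma\,ds,$$

where the $\phi_\gamma$ are evaluated along $q$. We show that $\mathcal T$ maps $X$ into itself.

For $\gamma\ne\alpha$, both $\dot x_\gamma$ and $x_\gamma/t$ lie in $[\varepsilon a_\gamma/2,\,2\varepsilon a_\gamma]$. Hence

$$\frac{f_\gamma(2\varepsilon a_\gamma t)}{2\varepsilon a_\gamma}\le\int_t^\infty\phi_\gamma\,ds\le\frac{2f_\gamma(\varepsilon a_\gamma t/2)}{\varepsilon a_\gamma}. \tag{6.3}$$

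Next, $\dot y\ge f_\beta(\varepsilon t)$ and $\varepsilon\le1/K$ give $y(t)\ge KG(\varepsilon t)$. By (4.2),

$$f_\alpha(y(t))\le Kf_\beta(\varepsilon t)^2\le K\dot y(t)^2 .$$

It follows that

$$\int_t^\infty\phi_\alpha\,ds\le\sqrt K\int_t^\infty\frac{|f_\alpha'(y)|\,\dot y}{\sqrt{f_\alpha(y)}}\,ds\le2\sqrt{Kf_\alpha(y(t))}\le2Kf_\beta(\varepsilon t). \tag{6.4}$$

By (6.3) and (6.4), $|\mathcal Tp-\varepsilon u|\le\delta$. Using also (6.2) and $a_\beta=\frac12$,

$$(\mathcal Tp)(t)\cdot v_\alpha=\sum_{\gamma\ne\alpha}b_\gamma\int_t^\infty\phi_\gamma\,ds-\int_t^\infty\phi_\alpha\,ds\ge\Big(\frac{b_\beta}{2\varepsilon}-2K\Big)f_\beta(\varepsilon t)\ge f_\beta(\varepsilon t).$$

So $\mathcal T(X)\subset X$.

On bounded intervals the $\phi_\gamma$ are uniformly bounded and depend continuously on $p$. By (6.3) and (6.4), the tails of their integrals are uniformly small. Hence $\mathcal T$ is continuous, and $\mathcal T(X)$ is relatively compact by the Ascoli–Arzelà theorem. Schauder's theorem gives a fixed point. It solves (4.1) on $[T,+\infty[$ and has limit $\varepsilon u$. ∎

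When the binding force decays slowly enough, the irregular motions are stable.

**Proposition 6.3.** *Let $f_\gamma(x)=c_\gamma x^{-r_\gamma}$ for all $\gamma$, and let $(\alpha,\beta)$ be an active binding pair with $r_\beta\le\frac12$. Then $p_\infty\cdot v_\alpha=0$ on a nonempty open set of initial data.*

**Proof.** Put $r=r_\beta$. By B$_2$, $r_\gamma\ge r$ whenever $b_\gamma\ne0$. By B$_3$ and Proposition 9.1, $\kappa:=(1-r)r_\alpha-2r\ge0$. Multiplying (6.2) by $s^r$ and letting $s\to\infty$, we see that

$$B_*:=r\sum_{\gamma\ne\alpha:\ r_\gamma=r}b_\gamma c_\gamma a_\gamma^{-r-1}>0 .$$

We now drop the normalization of $a_\beta$, and replace $u$ by a small positive multiple so that $B_*\ge c_\alpha+6$.

Write $y=t^{1-r}\eta$, and let a prime denote $t\,d/dt$. Equation (6.1) becomes

$$\eta''+(1-2r)\eta'-r(1-r)\eta=c_\alpha r_\alpha t^{-\kappa}\eta^{-r_\alpha-1}-B(t),$$

where

$$B(t)=\sum_{\gamma\ne\alpha}b_\gamma c_\gamma r_\gamma\,t^{r-r_\gamma}\,(x_\gamma/t)^{-r_\gamma-1}. \tag{6.5}$$

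Consider

$$L=\tfrac12\eta'^2+c_\alpha t^{-\kappa}\eta^{-r_\alpha}+B\eta-\tfrac12r(1-r)\eta^2 .$$

Since $r\le\frac12$ and $\kappa\ge0$,

$$L'=-(1-2r)\eta'^2-\kappa c_\alpha t^{-\kappa}\eta^{-r_\alpha}+B'\eta\le B'\eta. \tag{6.6}$$

We shall fix a small $\delta>0$ and then a large $T$. Let $O$ be the open set of states at time $T$ with

$$|q/T-u|<\delta,\qquad|p-u|<\delta,\qquad\eta<2,\qquad L<B_*+c_\alpha+1 .$$

For large $T$ it contains the state $q=Tu+T^{1-r}v_\alpha$, $p=u+(1-r)T^{-r}v_\alpha$. Indeed, at this state $\eta=1$, $\eta'=0$ and $B(T)=B_*+o(1)$. Here and below, $o(1)$ refers to $T\to\infty$ and is uniform over $O$.

Take a motion that starts in $O$. Let $[T,T_1[$ be the maximal interval on which $\eta<2$ and $|p-u|<2\delta$. On it we also have $|q/t-u|<2\delta$. For small $\delta$, both $\dot x_\gamma$ and $x_\gamma/t$ are therefore at least $a_\gamma/2$ when $\gamma\ne\alpha$, and so

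$$\int_T^{T_1}\phi_\gamma\,dt=o(1)\qquad(\gamma\ne\alpha). \tag{6.7}$$

Integrating (6.1) gives $\int_T^{T_1}\phi_\alpha\,dt\le3\delta+o(1)$. Hence $\int_T^{T_1}|\dot p|\,dt\le3\delta+o(1)$.

We have $\frac d{dt}(q/t)=(tp-q)/t^2$ and $\frac d{dt}(tp-q)=t\dot p$. So the total variation of $q/t$ on $[T,T_1[$ is at most

$$|p(T)-q(T)/T|+\int_T^{T_1}|\dot p|\,dt\le5\delta+o(1).$$

By (6.5), both $|B-B_*|$ and the total variation of $B$ are $O(\delta)+o(1)$. We choose $\delta$ and $T$ so that both are at most $1$.

Now (6.6) gives $L\le B_*+c_\alpha+3\le2B_*-3$. On the other hand, $L\ge\frac12\eta'^2+(B_*-1)\eta-\frac12$, because $\eta\le2$. Therefore

$$\eta\le2-\frac1{2(B_*-1)},\qquad\eta'^2\le4B_* .$$

In particular $\dot y=t^{-r}\big(\eta'+(1-r)\eta\big)=O(t^{-r})$. By (6.7), the component of $p$ orthogonal to $v_\alpha$ changes by $o(1)$. So $|p-u|\le\delta+o(1)\le\frac32\delta$ if $T$ is large.

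Neither inequality defining $T_1$ can thus become an equality, and $T_1=+\infty$. Hence $\dot y\to0$ for all initial data in the open set $\Phi^{-T}(O)$. ∎

## 7. The Case of Square Integrable Functions

**Hypothesis 7.1.** *Each $f_\alpha''$ is monotone on some half-line $[a,+\infty[$.*

**Proposition 7.2.** *Assume Hypotheses 4.1 and 7.1. The irregular initial data whose function $g$ in (5.1) is square integrable at $+\infty$ form a set of Lebesgue measure zero.*

**Lemma 7.3.** *Under these hypotheses, each $f_\beta''$ is eventually nonnegative and nonincreasing, and $\int^\infty sf_\beta''(s)\,ds<\infty$. If $g$ is square integrable, then $g(s)G(s)\to0$, and $\int^\infty sG(s)f_\beta''(s)\,ds<\infty$ for $\beta\in J$.*

**Proof.** The function $f_\beta''$ eventually has constant sign. So $f_\beta'$ is eventually monotone, and it must increase to $0$. Thus $f_\beta''$ is eventually nonnegative and integrable, hence nonincreasing. For large $x$,

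$$f_\beta(x)=\int_x^\infty(s-x)f_\beta''(s)\,ds .$$

This gives the first integrability claim, and also $s^2f_\beta''(s)\le8f_\beta(s/2)$.

Let $g\in L^2$. Monotonicity gives $g(s)=o(s^{-1/2})$, and the Cauchy–Schwarz inequality gives $G(s)=O(s^{1/2})$. So $gG\to0$. By Hardy's inequality, $G(s)/s\in L^2$. For $\beta\in J$, the bound $sG(s)f_\beta''(s)\le8g(s/2)\,G(s)/s$ then proves the last claim. ∎

**Proof of Proposition 7.2.** Fix a set $I$ for which $J\neq\emptyset$ and $g\in L^2$, and fix a rational $c>0$. Put

$$k_1(t)=\sum_{\beta\notin I}|v_\beta|^2f_\beta''(ct).$$

Let $T$ be an integer so large that all the $f_\beta''$ are nonnegative and nonincreasing beyond $cT\ge1$, and that $\int_T^\infty tk_1(t)\,dt\le\frac12$. For an integer $A$, let $S$ be the closed set of initial data such that:

- $H\le A$ and $|q(T)|\le A$;
- for all $t\ge T$, the bounds (5.2) hold and $x_\beta(t)\ge ct$ for $\beta\notin I$.

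By Lemma 5.2, countably many such sets cover the data in question. It suffices to show that each $S$ is null.

Put $z=q-y$. Then $\ddot z=\sum_{\beta\notin I}\phi_\beta\,(v_\beta-\Pi v_\beta)$. For two motions starting in $S$, let $d$ be the difference of their $z$ components. The variable $x_\beta$ with $\beta\notin I$ depends on $y$ only if $\beta\in J$. So the mean value theorem gives, for $t\ge T$,

$$|\ddot d|\le k_1|d|+k_2,\qquad k_2(t)=2A\,G(ct)\sum_{\beta\in J}|v_\beta|^2f_\beta''(ct).$$

Suppose that $\dot d(t_1)=0$ for some $t_1>T$. Integrating twice,

$$\max_{[T,t_1]}|d|\le|d(T)|+\int_T^{t_1}t\,|\ddot d|\,dt\le2A+\tfrac12\max_{[T,t_1]}|d|+\int_T^\infty tk_2\,dt .$$

By Lemma 7.3, it follows that $|d(t_1)|\le R$, with $R$ independent of $t_1$ and of the two motions.

We can now describe $\Phi^{t_1}(S)$ in the coordinates $(y,\dot y,z,\dot z)$. On this set $|y|\le AG(ct_1)$, $|\dot y|\le Ag(ct_1)$ and $|\dot z|\le\sqrt{2A}$. For each fixed $\dot z$, the variable $z$ ranges over a set of diameter at most $R$. By the theorems of Liouville and Fubini,

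$$\operatorname{meas}S=\operatorname{meas}\Phi^{t_1}(S)\le\text{const}\cdot\big(g(ct_1)G(ct_1)\big)^{\dim W}.$$

The right side tends to $0$ as $t_1\to\infty$. ∎

## 8. Main Theorems for Finite-sum Potentials

**Theorem 8.1.** *Assume Hypotheses 4.1.*

**A.** *The system (1.1) is $C^m$-completely integrable. The map (3.1) is a global canonical $C^m$ diffeomorphism onto $\{P_1>0\}\times\mathbb R^n$, and it brings the system to the form $\dot P=0$, $\dot Q=P$.*

**B.** *Assume also Hypotheses 4.6. All motions are regular for every choice of couplings if and only if there is no binding pair. If the $v_\alpha$ are linearly independent, the same equivalence holds for each fixed choice of couplings.*

**C.** *Assume Hypothesis 7.1. Almost all motions are regular if all the $f_\alpha$ are square integrable at $+\infty$. Under Hypotheses 4.6, it suffices that $f_\beta$ be square integrable for each binding pair $(\alpha,\beta)$.*

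**Proof.** Part A follows from Propositions 4.2 and 3.1. Part B follows from Proposition 5.1, Lemma 6.1 and Proposition 6.2. Part C follows from Propositions 7.2 and 5.1. ∎

Parts B and C combine with the following result [GZ3, Propositions 3.3 and 4.3]. Suppose that $m\ge2$ is finite, and that on some half-line $(-1)^kf_\alpha^{(k)}>0$ for $k\le m+1$ and $f_\alpha^{(m+1)}$ is monotone. Then the regular data form an open set, on which the components of $p_\infty$ are $C^m$, independent and in involution.

For such potentials, the asymptotic velocities therefore integrate the system on the whole phase space when part B gives regularity. In the situation of part C they do so on an open set of full measure. Conversely, a single irregular motion prevents $p_\infty$ from being a submersion everywhere, because its range lies in $\mathcal D$ and meets $\partial\mathcal D$.

**Theorem 8.2.** *Let $V=\sum c_\alpha(q\cdot v_\alpha)^{-r_\alpha}$, with $c_\alpha,r_\alpha>0$ and with pairwise nonparallel $v_\alpha$ generating a proper cone. The system is analytically completely integrable and has the normal form. The binding pairs are the $(\alpha,\beta)$ such that $v_\alpha$ spans an edge, $v_\alpha\cdot v_\beta<0$, and*

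$$r_\beta=\min\{r_\gamma:v_\gamma\cdot v_\alpha\ne0\},\qquad\frac1{r_\beta}\ge1+\frac2{r_\alpha}.$$

*Exactly one of the following cases occurs.*

1. *There is no binding pair. Then all motions are regular.*
2. *Binding pairs exist, and all have $r_\beta>\frac12$. Then the irregular set is null, and for suitable couplings it is nonempty.*
3. *Some binding pair has $r_\beta\le\frac12$. Then for suitable couplings the irregular set has nonempty interior.*

*If the $v_\alpha$ are linearly independent, "suitable couplings" can be replaced by "all couplings".*

**Proof.** Combine Theorem 8.1, Proposition 9.1, Lemma 6.1 and Proposition 6.3. ∎

Case 3 shows that the exponent $2$ in Theorem 8.1 C cannot be increased, since $x^{-1/2}$ belongs to $L^p$ at infinity for every $p>2$.

One situation is not classified here. Suppose the vectors are linearly dependent, and a binding force is opposed by another force of the same order. We then do not decide regularity for each individual choice of couplings. Part A applies in that situation as well.

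## 9. Appendix

**Proposition 9.1.** *Put $h_r(x)=x^{-r}$ for $0<r<\infty$, and $h_\infty(x)=e^{-x}$. With the convention $1/\infty=0$, the function $h_r$ binds $h_s$ if and only if $1/r\ge1+2/s$.*

**Proof.** If $r>1$, then $h_r$ is integrable and binds nothing, and the inequality is false.

If $r=1$, then $G(t)=1+\ln t$. The bound $h_s(KG(t))\le Kt^{-2}$ fails for finite $s$, and it holds for $s=\infty$ with $K=2$.

If $r<1$, then $G(t)$ has the order of $t^{1-r}$. So (4.2) holds for $s=\infty$, and for finite $s$ it holds exactly when $s(1-r)\ge2r$. ∎

The counterexample of [GZ3, Section 5] combines an exponential with a function of order $1/x$. It is thus the equality case $r=1$, $s=\infty$.
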